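\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On the divisor problem over Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the divisor function along the sequence $[n^{c}]$ and prove that
\[
\sum_{n\leq x}d([n^{c}])=cx\log x+(2\gamma-c)x+O(x^{1-\delta})
\]
with an explicit $\delta=\delta(c)>0$ whenever $1<c<74/59=1.2542\ldots$. The asymptotic formula was previously known for $c<6/5$. We obtain the same range for the number of representations as a sum of two squares and for the Fourier coefficients of holomorphic cusp forms. \\ \\
\textbf{Mathematics Subject Classification (2020):} Primary 11N37; Secondary 11B83, 11F30, 11L07. \\
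\textbf{Keywords:} Divisor function, Piatetski-Shapiro sequence, circle method, exponential sums.
\end{abstract}

\section{Introduction}

The arithmetic of the sequences $[n^{c}]$, with $c>1$ not an integer, has been investigated ever since Piatetski-Shapiro \cite{PS} proved the prime number theorem for them in the range $c<12/11$. The sequence gets thinner as $c$ grows, and the main question for a given arithmetic function is how large $c$ may be taken. For the divisor function $d(n)$ the expected answer is as follows, $\gamma$ being Euler's constant.

\begin{conj}\label{con}
For every non-integral $c>1$,
\[
\sum_{n\leq x}d([n^{c}])=cx\log x+(2\gamma-c)x+o(x).
\]
\end{conj}

Arkhipov, Saliba and Chubarikov \cite{ASC} proved this for $c<8/7$, and L\"u and Zhai \cite{LZ} for $c<495/433$. The widest range so far, $c<6/5$, is due to Wang and Zhang \cite{WZ}, whose error term is $O(x/\log x)$. See also W.~Zhang \cite{Zhang} for more general divisor functions, and Baier and Zhao \cite{BZ} for Hecke eigenvalues at the primes of the sequence.

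With $X=x^{c}$, $\beta=1/c$ and $K=X^{1-\beta}$, the problem essentially asks for the estimate
\begin{equation}\label{goal}
\sum_{k\asymp K}\sum_{m\asymp X}d(m)e(km^{\beta})\ll X^{1-\delta},\qquad e(\alpha)=\exp(2\pi i\alpha).
\end{equation}
Jutila's transformation method (\cite{Jutila1}, Theorem 4.6) bounds the inner sum by $X^{5/6+\varepsilon}$, which is of Weyl strength. This gives $KX^{5/6+\varepsilon}$ for the double sum and explains the limit $6/5$.

In this paper we settle Conjecture \ref{con} for $c<74/59$, with a power saving; for larger $c$ it remains open. We apply one Farey dissection to all values of $k$ at once, using overlapping smoothly weighted arcs as in Jutila's circle method \cite{Jutila2}. Modular substitutions carry all the arcs to a single interval, where we take a mean square. The idea of treating transformed Farey arcs in mean goes back to Bombieri and Iwaniec \cite{BI} and to Jutila \cite{Jutila1}. In our case the correlation of two arcs can be evaluated by stationary phase, and the result still oscillates with $k$. This gives a second saving.

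\section{Results}

Throughout, $\varepsilon>0$ is arbitrarily small and $B>0$ arbitrarily large, and both may change from line to line. Implied constants may depend on $\varepsilon$, $B$, $\beta$, the sequence $\lambda$ below, and the order of a derivative. We write $\|\cdot\|$ for the norm in $L^{2}(\mathbb{R})$.

We treat two cases together. In the \emph{modular case}, $\lambda(m)m^{(\kappa-1)/2}$ is the $m$th Fourier coefficient of a fixed holomorphic modular form $f$ of integral weight $\kappa\geq 1$ for $\Gamma_{1}(N)$, which we assume to be cuspidal if $\kappa\geq 2$. In the \emph{divisor case}, $\lambda(m)=d(m)$ and $\kappa=N=1$, and a power $j^{\kappa-2}$ of a real number $j$ is to be read as $|j|^{-1}$.

Fix $3/4<\beta<1$ and put $A=1/(1-\beta)>4$. Let $X$ be large, $1\leq H\leq X^{1/4}$ and $0\leq t\leq 1$. We set
\[
K=X^{1-\beta},\quad L=K/H,\quad R=\max(H,K),\quad U=R/K,\quad V=R/H.
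\]
Thus $(LH)^{A}=X$, $U=\max(1,1/L)$, $V=\max(1,L)$ and $L=V/U$. The critical situation is $H=K$, where $L=U=V=1$. Further let
\[
\eta=\min\Big(1,\frac{1}{R}+\frac{X}{KR^{5}}\Big)^{1/30},\qquad
P=\Big(\frac{X^{1/2}}{R\eta}\Big)^{1/3},\qquad Q=V^{1/2}P,
\]
\begin{equation}\label{Delta}
\Delta=RP^{-2}=R^{2}\eta PX^{-1/2}=R^{5/3}\eta^{2/3}X^{-1/3}.
\end{equation}
Since $V\leq R\leq X^{1/4}$ and $R^{-1/30}\leq\eta\leq 1$, we have
\begin{equation}\label{sizes}
X^{1/12}\leq P\leq X^{1/6},\qquad P^{2}\leq XR^{-3},\qquad L\leq Q^{2},\qquad HQ\leq X^{1/2}.
\end{equation}

Let $\mathcal{K}=\{k_{0},k_{0}+1,\ldots,k_{0}+l\}$ be a set of real numbers contained in $\mathcal{I}=[3H/4,9H/4]$. Let $v(x,y)$ be smooth on $[3/4,9/4]\times\mathbb{R}$ and vanish unless $1/4\leq y\leq 4$, and suppose that $v$ and all its partial derivatives are $O(1)$. Fourier inversion will lead us to the function
\begin{equation}\label{G}
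G(\alpha)=e(t\alpha)\sum_{k\in\mathcal{K}}v(k/H,L\alpha)\,e\big(k^{A}p(\alpha)\big),\qquad
p(\alpha)=\frac{\beta^{A}\alpha^{1-A}}{A-1}.
\end{equation}

We dissect $G$ as follows. Fix an even smooth function $0\leq\varphi\leq1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Then $\varphi_{0}(x)=\varphi(x)-\varphi(2x)$ is supported in $1/2\leq|x|\leq2$. Let
\[
\Omega(\alpha)=\sum_{a/q}\varphi(Q(q\alpha-a)),
\]
where $a/q$ always runs over all reduced fractions with $a\in\mathbb{Z}$ and $1\leq q\leq Q$. By Dirichlet's approximation theorem $\Omega\geq1$. Let $Z$ run over the numbers $Q,2Q,4Q,\ldots$ not exceeding $X^{1/2}$, and let $Z_{\ast}$ be the next number in this sequence. Then we have the exact decomposition
\begin{equation}\label{dissection}
G=G_{\ast}+\sum_{Z}G_{Z},
\end{equation}
\[
G_{\ast}(\alpha)=\frac{G(\alpha)}{\Omega(\alpha)}\sum_{a/q}\varphi(Z_{\ast}(q\alpha-a)),\qquad
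G_{Z}(\alpha)=\frac{G(\alpha)}{\Omega(\alpha)}\sum_{a/q}\varphi_{0}(Z(q\alpha-a)).
\]

For $g=\left(\begin{smallmatrix}a&b\\ q&s\end{smallmatrix}\right)\in SL_{2}(\mathbb{Z})$ we write $j=j(\theta)=q\theta+s$ and $g\theta=(a\theta+b)/j$. Fix a smooth $\chi$, supported in $[0,2]$, with $\sum_{n\in\mathbb{Z}}\chi(\theta-n)=1$. For given $Z$, the transformed arcs are the functions
\[
\Phi_{g}(\theta)=w_{g}(\theta)G(g\theta),\qquad
w_{g}(\theta)=\frac{\chi(\theta)\varphi_{0}(Z/j)}{\Omega(g\theta)}\Big(\frac{j}{Z}\Big)^{\kappa-2}.
\]
Let $\mathcal{G}_{Z}$ be the set of those $g$ for which $1\leq q\leq Q$ and $\Phi_{g}\neq0$.

We can now state our results, which are proved in Section 4. The main step is a bound for the correlation of two arcs.

\begin{lem}\label{key}
There is a constant $C_{0}=C_{0}(\beta)>0$ with the following property. Let $g,\tilde g\in\mathcal{G}_{Z}$ have lower rows $(q,s)$ and $(\tilde q,\tilde s)$, and put $D=q\tilde s-\tilde qs$ and $\Lambda=X|D|Z^{-4}$. If $|D|\geq C_{0}L$, then
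\[
\int\Phi_{g}(\theta)\overline{\Phi_{\tilde g}(\theta)}\,d\theta\ll
X^{\varepsilon}H^{2}\Big(\eta\,(VZ/Q)^{1/6}\Lambda^{-1/2}+\Lambda^{-2/3}\Big).
\]
\end{lem}

Summing over the pairs, we get a mean square estimate.

\begin{lem}\label{mean}
For every subset $\mathcal{G}\subseteq\mathcal{G}_{Z}$,
\[
LZ^{-4}\Big\|\sum_{g\in\mathcal{G}}\Phi_{g}\Big\|^{2}\ll X^{\varepsilon}U\Delta.
\]
Moreover $L\|G_{\ast}\|^{2}\ll X^{\varepsilon}\Delta$.
\end{lem}

This leads to our bound for the double sum \eqref{goal}.

\begin{thm}\label{thm1}
Let $3/4<\beta<1$, $X\geq2$, $1\leq H\leq X^{1/4}$ and $0\leq t\leq1$. Put $K=X^{1-\beta}$ and $R=\max(H,K)$. If $k$ and $m$ run over the integers in any subintervals of $[H,2H]$ and $[X,2X]$ respectively, then
\[
\sum_{k}\sum_{m}\lambda(m)e\big(k(m+t)^{\beta}\big)\ll
X^{5/6+\varepsilon}R^{4/3}K^{-1/2}\min\Big(1,\frac1R+\frac{X}{KR^{5}}\Big)^{1/90}.
\]
\end{thm}

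For the divisor problem we deduce

\begin{thm}\label{thm2}
Let $1<c<74/59$ and
\[
\sigma(c)=\max\Big(\frac{55c+46}{115},\frac{59c+45}{119}\Big)<1.
\]
Then
\[
\sum_{n\leq x}d([n^{c}])=cx\log x+(2\gamma-c)x+O(x^{\sigma(c)+\varepsilon}).
\]
\end{thm}

The modular case gives the following analogues.

\begin{thm}\label{thm3}
Let $1<c<74/59$. If $r(n)$ is the number of representations of $n$ as a sum of two squares, then
\[
\sum_{n\leq x}r([n^{c}])=\pi x+O(x^{\sigma(c)+\varepsilon}).
\]
If $\sum_{m\geq1}\lambda(m)m^{(\kappa-1)/2}e(mz)$ is a holomorphic cusp form of integral weight $\kappa\geq1$ for $\Gamma_{1}(N)$, then
\[
\sum_{n\leq x}\lambda([n^{c}])\ll x^{\sigma(c)+\varepsilon}.
\]
\end{thm}

\begin{rem}
Take $H=K$ in Theorem \ref{thm1}. Without its last factor the bound is $(KX)^{5/6+\varepsilon}$, which would give the range $c<5/4$. The last factor comes from the oscillation in $k$ of the correlations. For $c\geq5/4$ it improves the bound to $K^{37/45}X^{5/6+\varepsilon}$, and this yields \eqref{goal} as long as $1-\beta<15/74$.
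\end{rem}

\section{Notation and auxiliary lemmas}

\subsection{Modular forms}

In the modular case, for $g\in SL_{2}(\mathbb{Z})$ the function
\[
(f|g)(z)=j(z)^{-\kappa}f(gz)=\sum_{m\geq0}\rho_{g}(m)e(mz/N)
\]
is a modular form for $\Gamma(N)$ and depends only on $g$ modulo $N$. We put $\rho_{g}(m)=0$ for $m<0$. In the divisor case we put $\rho_{g}(m)=d(|m|)$ for $m\neq0$, and $\rho_{g}(0)=\zeta(0)$. In both cases
\begin{equation}\label{Deligne}
\rho_{g}(m)\ll(1+|m|)^{(\kappa-1)/2+\varepsilon},\qquad \lambda(m)\ll m^{\varepsilon}.
\end{equation}
For cusp forms this follows from the theory of newforms and the theorems of Deligne \cite{Deligne} and Deligne--Serre \cite{DS}. For Eisenstein series of weight one it is the divisor bound.

For $\Phi\in C_{c}^{\infty}(\mathbb{R})$ we define
\[
\tau_{g}(\Phi)=\sum_{m\in\mathbb{Z}}\rho_{g}(m)\int\Phi(\theta)e(m\theta/N)\,d\theta,
\]
and we write $\tau$ when $g$ is the identity. The next lemma takes the place of Vorono\u\i's summation formula. It is the transformation law of automorphic distributions (cf.\ Miller and Schmid \cite{MS}), and we include a proof.

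\begin{lem}\label{auto}
Let $g=\left(\begin{smallmatrix}a&b\\ q&s\end{smallmatrix}\right)\in SL_{2}(\mathbb{Z})$ with $q\geq1$, and let $\Phi\in C_{c}^{\infty}(\mathbb{R})$ vanish near $a/q$. Then $\Phi^{g}(\theta)=j(\theta)^{\kappa-2}\Phi(g\theta)$ belongs to $C_{c}^{\infty}(\mathbb{R})$, and $\tau(\Phi)=\tau_{g}(\Phi^{g})$.
\end{lem}

\begin{proof}
The first claim holds because $\Phi(g\theta)$ vanishes near $\theta=\infty$ and near $\theta=-s/q$.

In the modular case, use a Taylor polynomial in $iy$ to extend $\Phi$ to a function $\Phi_{1}\in C_{c}^{\infty}(\mathbb{C})$ which vanishes near $a/q$ and satisfies $\partial\Phi_{1}/\partial\bar z\ll|\operatorname{Im}z|^{B}$. Stokes' theorem in the upper half-plane $\mathbb{H}$, applied termwise, gives
\[
\tau(\Phi)=\iint_{\mathbb{H}}f(z)\,d\Phi_{1}\wedge dz.
\]
The substitution $z\mapsto gz$ turns this into $\iint_{\mathbb{H}}(f|g)(z)\,d\Phi_{2}\wedge dz$, where $\Phi_{2}(z)=j(z)^{\kappa-2}\Phi_{1}(gz)$. As $\Phi_{2}$ is an extension of $\Phi^{g}$ of the same kind, the last integral is $\tau_{g}(\Phi^{g})$.

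In the divisor case, Poisson summation in $n$ gives for $\operatorname{Re}z>1$
\[
\frac12\sum_{\substack{n,l\in\mathbb{Z}\\ l\neq0}}\frac{\Phi(n/l)}{|l|^{1+z}}
=\zeta(z)\int\Phi(\theta)\,d\theta+\sum_{m\neq0}\Big(\sum_{0<l\mid m}l^{-z}\Big)\int\Phi(\theta)e(m\theta)\,d\theta.
\]
The substitution $(n,l)\mapsto(an+bl,qn+sl)$ shows that the left side is unchanged if $\Phi(\theta)$ is replaced by $|j(\theta)|^{-1-z}\Phi(g\theta)$. Hence so is the right side, and we continue this identity analytically to $z=0$.
\end{proof}

\begin{lem}\label{cauchy}
Let $1\leq M\leq X$ and $1\leq\ell\leq X$. If $\Phi$ is supported in an interval of length $O(\ell)$ and $\Phi^{(i)}\ll X^{2}M^{i}$ for all $i\geq0$, then
\[
\tau_{g}(\Phi)\ll X^{\varepsilon}M^{\kappa/2}\ell^{1/2}\|\Phi\|+X^{-B}.
\]
\end{lem}

\begin{proof}
By partial integration the terms with $|m|>MX^{\varepsilon}$ contribute $O(X^{-B})$. To the others we apply Cauchy's inequality, \eqref{Deligne}, and Parseval's identity for the periodic function $\sum_{n}\Phi(\theta+nN)$.
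\end{proof}

\subsection{Analytic lemmas}

We first record that the arcs have bounded overlap.

\begin{lem}\label{overlap}
For each real $\alpha$ there are $O(1)$ fractions $a/q$ with $|q\alpha-a|\leq2/Q$. Consequently $(1/\Omega)^{(i)}\ll Q^{2i}$ for all $i\geq0$.
\end{lem}

\begin{proof}
These fractions give primitive points $(q/Q,Q(q\alpha-a))$ of a lattice of covolume one in the box $[-1,1]\times[-2,2]$. If there are at least two of them, then the lattice points of the box are not collinear, and Pick's theorem for their convex hull bounds their number. The second claim follows since $\Omega\geq1$.
\end{proof}

We use stationary phase in the following simple form.

\begin{lem}\label{phase}
Let $\mathcal{J}$ be a compact interval of length $O(1)$, and let $w\in C^{\infty}(\mathbb{R})$ be supported in $\mathcal{J}$, with $w^{(i)}\ll1$ for $i\geq0$. Let $F$ be real and smooth on $\mathcal{J}$, with $|F''|\asymp\Lambda\geq1$ and $F^{(i)}\ll\Lambda$ for $i\geq3$. Then
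\[
\int_{\mathcal{J}}w(u)e(F(u))\,du=\frac{w(u_{0})e(F(u_{0})\pm1/8)}{|F''(u_{0})|^{1/2}}+O(\Lambda^{-1}).
\]
Here $\pm$ is the sign of $F''$ and $u_{0}$ is the zero of $F'$ in $\mathcal{J}$. The main term is omitted if there is no such zero.
\end{lem}

\begin{proof}
If $u_{0}$ exists, substitute
\[
x=(u-u_{0})\Big(\Lambda^{-1}\int_{0}^{1}(1-y)|F''(u_{0}+y(u-u_{0}))|\,dy\Big)^{1/2},
\]
so that $F(u)=F(u_{0})\pm\Lambda x^{2}$. We have $dx/du\asymp1$, since $|F'(u)|\asymp\Lambda|u-u_{0}|$, and the higher derivatives of $x$ are bounded. The claim follows from Fresnel's formula
\[
\int w_{1}(x)e(\pm\Lambda x^{2})\,dx=e(\pm1/8)(2\Lambda)^{-1/2}w_{1}(0)+O(\Lambda^{-3/2}).
\]
If there is no zero, let $h(u)$ be the distance from $u$ to the nearer end of $\mathcal{J}$. Then $|F'|\gg\Lambda h$, $w\ll h^{2}$ and $w'\ll h$. Hence $(w/F')'\ll\Lambda^{-1}$, and one partial integration suffices.
\end{proof}

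The second saving comes from Heath-Brown's derivative test, which rests on Vinogradov's mean value theorem \cite{BDG}.

\begin{lem}[Heath-Brown]\label{HB}
Let $Y\geq1$, and let $\Psi$ be real and smooth on $[0,Y]$, with $|\Psi^{(6)}|\asymp\mu>0$. Then
\[
\sum_{n\leq Y}e(\Psi(n))\ll Y^{1+\varepsilon}\Big(\mu^{1/30}+Y^{-1/30}+(Y^{6}\mu)^{-1/90}\Big).
\]
\end{lem}

This is the case $k=6$ of \cite{HB2}, Theorem 1. Note that the bound increases with $Y$.

Finally, let $\psi(y)=y-[y]-1/2$.

\begin{lem}\label{psi}
For $J\geq2$,
\[
\psi(-y)=\sum_{0<|k|\leq J}\frac{e(ky)}{2\pi ik}+O(h_{J}(y)),
\]
where $h_{J}(y)=\sum_{k\in\mathbb{Z}}b_{k}e(ky)\geq0$, with $b_{k}\ll J^{-1}\log J$ for all $k$ and $b_{k}\ll Jk^{-2}$ for $k\neq0$.
\end{lem}

See \cite{HB1}, Section 2.

\section{Proofs of the results}

\subsection{Proof of Lemma \ref{key}}

As $\Phi_{g}\ll H$, we may assume that $\Lambda\geq1$. We write
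\[
\alpha=g\theta,\quad\tilde\alpha=\tilde g\theta,\quad y=L\alpha,\quad\tilde y=L\tilde\alpha,\quad
\tilde\jmath=\tilde q\theta+\tilde s,\quad z=\tilde\jmath/j.
\]
Both $\Phi_{g}$ and $\Phi_{\tilde g}$ can be non-zero only where
\[
0\leq\theta\leq2,\qquad Z/2\leq|j|,|\tilde\jmath|\leq2Z,\qquad 1/4\leq y,\tilde y\leq4.
\]
These conditions define at most four disjoint closed intervals, one for each choice of the signs of $j$ and $\tilde\jmath$. It suffices to integrate over one of them, say $\mathcal{J}$. Since $q\leq Q\leq Z$, on $\mathcal{J}$ we have
\begin{equation}\label{derivs}
(j/Z)'\ll1,\qquad\alpha'=j^{-2},\qquad\alpha^{(i)}\ll Z^{-2}\quad(i\geq1).
\end{equation}
By Lemma \ref{overlap} and $L\leq Q^{2}$, the functions $w_{g}$, $e(t\alpha)$ and $y$ therefore have bounded derivatives of all orders. The same is true for $\tilde g$.

Inserting \eqref{G}, we obtain a sum over $k,\tilde k\in\mathcal{K}$. We fix $\tilde k$, and have to estimate $\sum_{k\in\mathcal{K}}I(k)$, where
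\[
I(k)=\int_{\mathcal{J}}w(\theta,k)e(F(\theta,k))\,d\theta,\qquad
F(\theta,k)=k^{A}p(\alpha)-\tilde k^{A}p(\tilde\alpha).
\]
Here $k$ may be any real number in $\mathcal{I}$. The amplitude satisfies $\partial_{\theta}^{i}\partial_{k}^{l}w\ll H^{-l}$, and it remains smooth when extended by zero for $\theta\notin\mathcal{J}$.

\medskip\noindent\emph{The stationary point.}
We have
\[
\partial_{\theta}F=-\beta^{A}\alpha^{-A}j^{-2}(k^{A}-\xi^{A}),\qquad
\xi=\xi(\theta)=\tilde k\,(y/\tilde y)|z|^{-2/A}\asymp H.
\]
As $q\tilde\jmath-\tilde qj=D$, we have $z'/z=-D/(j\tilde\jmath)$. Hence
\begin{equation}\label{xi}
\frac{\xi'}{\xi}=\frac{L}{yj^{2}}-\frac{L}{\tilde y\tilde\jmath^{2}}+\frac{2D}{Aj\tilde\jmath}
=\frac{2D(1+\delta)}{Aj\tilde\jmath},
\end{equation}
where
\[
\delta=\nu\Big(\frac zy-\frac1{z\tilde y}\Big),\qquad\nu=\frac{AL}{2D}\ll\frac{1}{C_{0}}.
\]
For large $C_{0}$ we have $|\delta|\leq1/2$. Then $\xi$ is strictly monotonic, $|\xi'|\asymp H|D|Z^{-2}$, and by \eqref{derivs} also $\xi^{(i)}\ll H|D|Z^{-2}$ for all $i\geq1$.

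We take $u=-Z^{2}L^{-A}p(\alpha)$ as the variable of integration. Then $du/d\theta=(\beta/y)^{A}(Z/j)^{2}\asymp1$, the higher derivatives of $u$ are bounded, and
\[
\partial_{u}F=L^{A}Z^{-2}(\xi^{A}-k^{A}).
\]
Thus $\partial_{u}^{2}F$ does not depend on $k$. Since $(LH)^{A}=X$, we have $|\partial_{u}^{2}F|\asymp\Lambda$ and $\partial_{u}^{i}F\ll\Lambda$ for $i\geq3$.

Let $\mathcal{I}_{0}$ be the interval $\mathcal{I}\cap\xi(\mathcal{J})$, and for $k\in\mathcal{I}_{0}$ define $\theta_{k}\in\mathcal{J}$ by $\xi(\theta_{k})=k$. Lemma \ref{phase} gives $I(k)\ll\Lambda^{-1}$ for $k\notin\mathcal{I}_{0}$, and
\begin{equation}\label{Ik}
I(k)=\Lambda^{-1/2}w_{1}(\theta_{k},k)e(\Psi(k))+O(\Lambda^{-1}),\qquad\Psi(k)=F(\theta_{k},k),
\end{equation}
for $k\in\mathcal{I}_{0}$. Here $w_{1}$, $\partial_{\theta}w_{1}$ and $H\partial_{k}w_{1}$ are bounded. As $\theta_{k}$ is monotonic and lies in $[0,2]$, the function $w_{1}(\theta_{k},k)$ has total variation $O(1)$ on $\mathcal{I}_{0}$.

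\medskip\noindent\emph{The sixth derivative of $\Psi$.}
From now on $\theta=\theta_{k}$, so that $y$, $\tilde y$, $z$ and
\[
p=p(\alpha)=\frac{\beta^{A}}{A-1}L^{A-1}y^{1-A}
\]
are functions of $k$. Since $\theta_{k}$ is stationary, $\Psi'(k)=Ak^{A-1}p$. With $E=k\,d/dk$ it follows that
\begin{equation}\label{sixth}
\Psi^{(6)}(k)=Ak^{A-6}(E+A-1)(E+A-2)\cdots(E+A-5)\,p.
\end{equation}
Now $E=(\xi/\xi')\,d/d\theta$, so \eqref{xi} gives the closed system
\[
Ey=\frac{\nu z}{1+\delta},\qquad E\tilde y=\frac{\nu}{z(1+\delta)},\qquad Ez=-\frac{Az}{2(1+\delta)}.
\]
The point $(y,\tilde y,z)$ stays in the fixed compact set $1/4\leq y,\tilde y,|z|\leq4$. On functions of these variables $E$ acts as a vector field which depends smoothly on the small parameter $\nu$ and equals $-\frac A2z\,\partial_{z}$ at $\nu=0$. Starting from $Ep=-\beta^{A}L^{A-1}\nu y^{-A}z/(1+\delta)$, we therefore obtain
\begin{equation}\label{Ep}
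E^{i}p=-\beta^{A}L^{A-1}\nu\Big((-A/2)^{i-1}y^{-A}z+O(|\nu|)\Big)\qquad(1\leq i\leq5).
\end{equation}

If $A\neq5$, then $(A-1)\cdots(A-5)\neq0$, because $A>4$. For large $C_{0}$ the term without $E$ dominates in \eqref{sixth}, and
\[
|\Psi^{(6)}|\asymp H^{A-6}L^{A-1}=\frac{X}{LH^{6}}.
\]
If $A=5$, the operator in \eqref{sixth} is $(E+4)(E+3)(E+2)(E+1)E$. As $\prod_{i=1}^{4}(i-5/2)=9/16\neq0$, we see from \eqref{Ep} that for large $C_{0}$
\[
|\Psi^{(6)}|\asymp H^{-1}L^{4}|\nu|\asymp\frac{X}{|D|H^{6}}.
\]
In both cases $|\Psi^{(6)}|\asymp\mu$ on $\mathcal{I}_{0}$, where
\[
\frac{X}{|D|H^{6}}\ll\mu\ll\frac{X}{LH^{6}}=V^{5}\frac{X}{KR^{5}}.
\]

\medskip\noindent\emph{The sum over $k$.}
We claim that for every subinterval $\mathcal{I}_{1}\subseteq\mathcal{I}_{0}$
\begin{equation}\label{weyl}
\sum_{k\in\mathcal{K}\cap\mathcal{I}_{1}}e(\Psi(k))\ll X^{\varepsilon}H\eta\,(VZ/Q)^{1/6}.
\end{equation}
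This is trivial if $\eta=1$. Otherwise $\eta^{30}=R^{-1}+XK^{-1}R^{-5}$, and so
\[
\mu^{1/30}+H^{-1/30}\ll V^{1/6}\eta.
\]
Moreover $|s|,|\tilde s|\leq2Z+2Q$, whence $D\ll QZ$. By \eqref{sizes},
\[
(H^{6}\mu)^{-1/90}\ll\Big(\frac{QZ}{X}\Big)^{1/90}=\Big(\frac{VZ}{Q}\cdot\frac{P^{2}}{X}\Big)^{1/90}
\leq\Big(\frac{VZ}{Q}\Big)^{1/90}\eta.
\]
Thus \eqref{weyl} follows from Lemma \ref{HB}.

By \eqref{Ik}, \eqref{weyl} and partial summation,
\[
\sum_{k\in\mathcal{K}}I(k)\ll X^{\varepsilon}H\big(\eta\,(VZ/Q)^{1/6}\Lambda^{-1/2}+\Lambda^{-1}\big).
\]
Summing over the $O(H)$ values of $\tilde k$ completes the proof.

\subsection{Proof of Lemma \ref{mean}}

On $[1/(4L),4/L]$ the function $(k^{A}-\tilde k^{A})p'(\alpha)$ is monotonic and of size $X|k-\tilde k|/H$. Opening the square and using the first derivative test, we find for any interval $\mathcal{J}$ that
\begin{equation}\label{local}
\int_{\mathcal{J}}|G(\alpha)|^{2}\,d\alpha\ll H|\mathcal{J}|+H^{2}X^{-1}\log X.
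\end{equation}

The support of $G_{\ast}$ is covered by $O(qU)$ intervals of length $O(q^{-1}X^{-1/2})$ for each $q\leq Q$. Since $HQ\leq X^{1/2}$ and $LUH=R$, it follows that
\[
L\|G_{\ast}\|^{2}\ll X^{\varepsilon}LU\Big(\frac{HQ}{X^{1/2}}+\frac{H^{2}Q^{2}}{X}\Big)
\ll X^{\varepsilon}\frac{RV^{1/2}P}{X^{1/2}}.
\]
As $V^{1/2}\leq R^{1/2}\leq R\eta$, this is $O(X^{\varepsilon}\Delta)$ by \eqref{Delta}, which proves the second claim.

For the first claim we count matrices. Let $g\in\mathcal{G}_{Z}$. For some $\theta\in[0,2]$ we have $|q\theta+s|\asymp Z$ and $g\theta=a/q-1/(qj)\ll U$. Hence $\max(q,|s|)\asymp Z$ and $a/q\ll U$. The lower row determines $a$ modulo $q$, so each lower row occurs $O(U)$ times, and
\[
|\mathcal{G}_{Z}|\ll UQZ.
\]
For given $g$ and $D$, the solutions $(\tilde q,\tilde s)$ of $q\tilde s-\tilde qs=D$ differ by integer multiples of $(q,s)$. Only $O(1)$ of them have size $O(Z)$, and so there are $O(U)$ matrices $\tilde g$. Thus each value of $D$ arises from $O(U^{2}QZ)$ pairs $(g,\tilde g)$, and always $D\ll QZ$.

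We open the square in $LZ^{-4}\|\sum\Phi_{g}\|^{2}$. There are $O(V)$ integers $D$ with $|D|<C_{0}L$. For these we use Cauchy's inequality and the bound
\[
\|\Phi_{g}\|^{2}\ll H+H^{2}Z^{2}X^{-1}\log X,
\]
which follows from \eqref{local} by the substitution $\alpha=g\theta$. As $Z\geq Q$, their contribution is
\[
\ll X^{\varepsilon}LU^{2}V\Big(\frac{H}{Q^{2}}+\frac{H^{2}}{X}\Big)
=X^{\varepsilon}U\Big(\frac{R}{P^{2}}+\frac{R^{2}}{X}\Big)\ll X^{\varepsilon}U\Delta,
\]
by \eqref{Delta} and \eqref{sizes}.

To the other pairs we apply Lemma \ref{key}. For $\vartheta=1/2$ and $\vartheta=2/3$,
\[
\sum_{0<|D|\ll QZ}\Lambda^{-\vartheta}\ll(Z^{4}/X)^{\vartheta}(QZ)^{1-\vartheta}.
\]
Since $LU^{2}H^{2}=UR^{2}/V$, these pairs contribute
\[
\ll X^{\varepsilon}\frac{UR^{2}}{V}\Big(\eta\Big(\frac{VZ}{Q}\Big)^{1/6}\frac{Q^{3/2}}{(ZX)^{1/2}}+\frac{Q^{4/3}}{X^{2/3}}\Big)
\leq X^{\varepsilon}\frac{UR^{2}P}{X^{1/2}}\Big(\eta+\Big(\frac{P^{2}}{X}\Big)^{1/6}\Big).
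\]
Here we used $Z\geq Q=V^{1/2}P$ and $V\geq1$. Finally $(P^{2}/X)^{1/6}\leq R^{-1/2}\leq\eta$, so this too is $O(X^{\varepsilon}U\Delta)$.

\subsection{Proof of Theorem \ref{thm1}}

We may assume that $X$ is large. By \eqref{Delta} the asserted bound is $X^{1+\varepsilon}(U\Delta)^{1/2}$, which exceeds $X^{5/6}$.

We first smooth the sum over $m$. Its range corresponds to an interval for $(m+t)^{\beta}$. Let $0\leq\omega\leq1$ be a smooth function which equals $1$ on that interval, vanishes at distance more than $X^{\varepsilon}$ from it, and satisfies $\omega^{(i)}\ll X^{-i\varepsilon}$. Let $W$ be a fixed smooth function supported in $[1/2,4]$ and equal to $1$ on $[3/4,3]$. Replacing the condition on $m$ by the weight $W((m+t)/X)\,\omega((m+t)^{\beta})$ changes $O(KX^{\varepsilon})$ values of $m$, at a cost $O(HKX^{\varepsilon})=O(X^{1/2+\varepsilon})$.

We write $\omega(y)=\int\hat\omega(u)e(uy)\,du$. Then $\int|\hat\omega|\ll\log X$, and the range $|u|>1/4$ is negligible. The variable $u$ merely shifts $k$. Hence it suffices to prove the bound for
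\[
S=\sum_{k\in\mathcal{K}}\sum_{m}\lambda(m)W\Big(\frac{m+t}{X}\Big)e\big(k(m+t)^{\beta}\big),
\]
with $\mathcal{K}$ as in Section 2. Putting $W_{1}(y)=W(y)(y-t/X)^{(1-\kappa)/2}$, we have
\[
S=X^{(1-\kappa)/2}\sum_{m\geq1}\lambda(m)m^{(\kappa-1)/2}F(m+t),\qquad
F(x)=W_{1}(x/X)\sum_{k\in\mathcal{K}}e(kx^{\beta}).
\]

Next we compute the Fourier transform of $F$. Consider
\begin{equation}\label{FT}
\int W_{1}(x/X)e(kx^{\beta}-\alpha x)\,dx.
\end{equation}
On the support of the integrand $0.39<L\beta kx^{\beta-1}<2.7$. So if $L\alpha\notin[1/3,3]$, the derivative of the phase is $\gg|\alpha|+1/L$ in absolute value. As $X/L\geq X^{3/4}$, partial integration shows that \eqref{FT} is then $O(X^{-B}(1+|\alpha|)^{-2})$.

If $L\alpha\in[1/4,4]$, put $x_{0}=(\beta k/\alpha)^{A}\asymp X$ and $Y=kx_{0}^{\beta}\asymp X/L$. Then $(1-\beta)Y=k^{A}p(\alpha)$, and the substitution $x=x_{0}y$ turns \eqref{FT} into
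\[
x_{0}\,e(k^{A}p(\alpha))\int W_{1}(x_{0}y/X)\,e\big(Y(y^{\beta}-\beta y-1+\beta)\big)\,dy.
\]
The phase is $Y$ times a fixed function, whose only critical point $y=1$ is non-degenerate and has critical value zero. By stationary phase (\cite{Stein}, Chapter VIII, Proposition 3), the last integral is $O(Y^{-1/2})$, and this bound persists under repeated application of $Y\partial/\partial Y$ and $X\partial/\partial x_{0}$. We insert a smooth cutoff in $L\alpha$, equal to $1$ on $[1/3,3]$ and supported in $[1/4,4]$. It follows that for all real $\alpha$ the integral \eqref{FT} equals
\[
(XL)^{1/2}v(k/H,L\alpha)e(k^{A}p(\alpha))+O\big(X^{-B}(1+|\alpha|)^{-2}\big),
\]
with a function $v$ as in Section 2.

Fourier inversion now gives
\[
F(m+t)=(XL)^{1/2}\int G(\alpha)e(m\alpha)\,d\alpha+O(X^{-B})
\]
for all integers $m$. The left side vanishes unless $m\asymp X$ is positive. For $|m|>X^{2}$ the integral is $O(|m|^{-B})$, because $G^{(i)}\ll HX^{i}$. Therefore
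\begin{equation}\label{S}
S=X^{1-\kappa/2}L^{1/2}\tau(G)+O(1).
\end{equation}

We insert the dissection \eqref{dissection}. By Lemma \ref{overlap} we have $G_{\ast}^{(i)}\ll HX^{i}$. Lemma \ref{cauchy} with $M=X$ and $\ell=U$, followed by Lemma \ref{mean}, shows that $G_{\ast}$ contributes to \eqref{S}
\[
\ll X^{1+\varepsilon}(LU)^{1/2}\|G_{\ast}\|+1\ll X^{1+\varepsilon}(U\Delta)^{1/2}.
\]

The term of $G_{Z}$ belonging to $a/q$ vanishes near $a/q$. As $g$ runs over the matrices in $SL_{2}(\mathbb{Z})$ with first column $(a,q)$, the points $g^{-1}\alpha$ run over a coset of $\mathbb{Z}$. Hence $\sum_{g}\chi(g^{-1}\alpha)=1$ for $\alpha\neq a/q$. We insert this partition of unity, which splits the term into finitely many pieces, and apply Lemma \ref{auto} to each piece with its own $g$. Since $q\cdot g\theta-a=-1/j$, the result is
\[
\tau(G_{Z})=Z^{\kappa-2}\sum_{g\in\mathcal{G}_{Z}}\tau_{g}(\Phi_{g}).
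\]

We split $\mathcal{G}_{Z}$ into $O(1)$ classes $\mathcal{G}$ modulo $N$. On each class $\tau_{g}$ is one and the same functional, which is thus applied to $\Phi=\sum_{g\in\mathcal{G}}\Phi_{g}$. This function is supported in $[0,2]$. Put $M=X/Z^{2}\geq1$. We have $k^{A}p^{(i)}(\alpha)\ll XL^{i-1}$ and $L\leq Z^{2}$, so by \eqref{derivs} all derivatives of $k^{A}p(g\theta)$ are $O(M)$. Hence $\Phi^{(i)}\ll UQZHM^{i}\ll X^{2}M^{i}$. By Lemmas \ref{cauchy} and \ref{mean}, the class contributes to \eqref{S}
\[
\ll X^{1-\kappa/2+\varepsilon}L^{1/2}Z^{\kappa-2}M^{\kappa/2}\|\Phi\|+1
=X^{1+\varepsilon}L^{1/2}Z^{-2}\|\Phi\|+1\ll X^{1+\varepsilon}(U\Delta)^{1/2}.
\]
There are $O(\log X)$ values of $Z$, and the theorem follows.

\subsection{Proof of Theorem \ref{thm2}}

Let $\beta=1/c$, so that $59/74<\beta<1$. We argue with a general $\lambda$. The number of $n$ with $[n^{c}]=m$ is $[-m^{\beta}]-[-(m+1)^{\beta}]$. Hence
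\begin{equation}\label{split}
\sum_{n\leq x}\lambda([n^{c}])=\sum_{m\leq x^{c}}\lambda(m)\big((m+1)^{\beta}-m^{\beta}\big)+\mathcal{E}+O(x^{\varepsilon}),
\end{equation}
where
\[
\mathcal{E}=\sum_{m\leq x^{c}}\lambda(m)\big(\psi(-(m+1)^{\beta})-\psi(-m^{\beta})\big).
\]
Let $\mathcal{E}(X)$ be the part of $\mathcal{E}$ with $X<m\leq2X$, where we may assume that $X\leq x^{c}$ is large. Put $K=X^{1-\beta}$ and
\[
J=\min\big((X^{15}K^{45})^{1/119},\,(X^{14}K^{46})^{1/115}\big).
\]
Since $K\leq X^{15/74}\leq X^{14/69}$, we have $K\leq J\leq X^{15/74}<X^{1/4}$. Also $X/J=X^{\beta\sigma(c)}$.

We apply Lemma \ref{psi}. By van der Corput's second derivative test,
\[
\sum_{X<m\leq2X+1}e(km^{\beta})\ll|k|^{1/2}X^{\beta/2}+|k|^{-1/2}X^{1-\beta/2}\qquad(k\neq0).
\]
So by \eqref{Deligne} the error terms of Lemma \ref{psi} contribute
\[
\ll X^{\varepsilon}\big(X/J+J^{1/2}X^{\beta/2}+J^{-1/2}X^{1-\beta/2}\big)\ll X^{1+\varepsilon}/J.
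\]
It remains to estimate
\[
\sum_{0<|k|\leq J}\sum_{m}\lambda(m)\frac{e(k(m+1)^{\beta})-e(km^{\beta})}{2\pi ik}.
\]
The conjugate sequence $\bar\lambda$ is of the same type as $\lambda$, so we may take $k>0$. We split the range into blocks $H\leq k<2H$. If $H\geq K$, we treat the two exponentials separately and remove $1/k$ by partial summation. If $H<K$, we write the quotient as
\[
\int_{0}^{1}\beta(m+t)^{\beta-1}e(k(m+t)^{\beta})\,dt
\]
and remove $(m+t)^{\beta-1}\ll1/K$ by partial summation. In either case the block is $O(1/R)$ times the bound of Theorem \ref{thm1}, and so it is
\[
\ll X^{\varepsilon}\big(X^{5/6}R^{29/90}K^{-1/2}+X^{76/90}R^{25/90}K^{-46/90}\big).
\]
Here $R\leq J$. The two terms in the brackets are at most $X/J$, because $J^{119}\leq X^{15}K^{45}$ and $J^{115}\leq X^{14}K^{46}$ respectively. Thus $\mathcal{E}(X)\ll X^{\beta\sigma(c)+\varepsilon}$, and
\begin{equation}\label{E}
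\mathcal{E}\ll x^{\sigma(c)+\varepsilon}.
\end{equation}

Now let $\lambda=d$. By Dirichlet's formula $\sum_{m\leq y}d(m)=y\log y+(2\gamma-1)y+O(y^{1/2})$ and partial summation, the first sum on the right of \eqref{split} equals
\[
\int_{1}^{x^{c}}\beta y^{\beta-1}(\log y+2\gamma)\,dy+O(x^{1/2})=cx\log x+(2\gamma-c)x+O(x^{1/2}).
\]
Together with \eqref{E} this proves the theorem.

\subsection{Proof of Theorem \ref{thm3}}

The numbers $r(m)$ are the Fourier coefficients of $(\sum_{n\in\mathbb{Z}}e(n^{2}z))^{2}$, a modular form of weight one for $\Gamma_{1}(4)$. Hence \eqref{split} and \eqref{E} apply to both sums in the theorem. We have $\sum_{m\leq y}r(m)=\pi y+O(y^{1/2})$, and for a cusp form $\sum_{m\leq y}\lambda(m)\ll y^{1/2}\log2y$ (see \cite{Iwaniec}, Theorem 5.3). By partial summation the first sum on the right of \eqref{split} is $\pi x+O(x^{1/2})$ in the former case and $O(x^{1/2})$ in the latter.

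\end{document}
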